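# Hypoellipticity of the $\bar\partial$-Neumann problem from gradient multipliers alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baracco, Pinton and Zampieri proved that $\Box$ and $\Box_b$ are hypoelliptic when the gradients and the Levi forms of a system of cut-offs are subelliptic multipliers. Later work weakened "subelliptic" to "superlogarithmic" but kept the hypothesis on the Levi forms. We remove that hypothesis. For $\Box$ we also allow Lipschitz cut-offs that depend on the scale. This gives a geometric criterion for hypoellipticity on convex domains, which is necessary and sufficient for tubes in every dimension. It also applies to a domain on which no system of smooth cut-offs has multiplier gradients.

## 1. Results

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded pseudoconvex domain with smooth boundary $M$. Let $p\in M$, and let $\delta$ be the distance to $M$. We use the Euclidean metric. On $\Omega$, and on $M$ with $\bar\partial_b$ in place of $\bar\partial$, let $\mathcal D^j$ be the space of $(0,j)$-forms in $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$. Put
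$$\|u\|_Q^2=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2+\|u\|^2 .$$
For a real function $\eta$, let $\iota_\eta=\partial\eta\,\lrcorner$ be the pointwise adjoint of $\bar\partial\eta\,\wedge$.

In degree $j$ on $\Omega$, $N_j$ is the $\bar\partial$-Neumann operator and $P_j$ is the orthogonal projection onto $\ker\bar\partial$. On $M$, $G_j$ is the Green operator and $\Pi_j$ is the orthogonal projection onto $\ker\Box_b$.

Let $H^s_p$ be the space of $L^2$ forms that are $H^s$ near $p$. An operator is *regular at $p$* if it preserves $H^s_p$ for every $s\ge0$. The neighbourhood may depend on $s$, as it does in the proof in [BPZ]. Regularity at every point of an open set gives $C^\infty$ hypoellipticity there, with no loss of derivatives.

The characteristic set of $\Box_b$ has two halves $\mathcal C^\pm$, where $\mathcal C^+$ carries the singularities of boundary values of holomorphic functions. Fix a positive microlocalizer $\Psi$. This is a degree-preserving pseudodifferential operator of order $0$ on $M$, with scalar principal symbol, microlocally equal to $I$ near $\mathcal C^+$ and to $0$ near $\mathcal C^-$. On $M$ put $\Lambda=(\nabla^*\nabla+e^2)^{1/2}$.

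### Previous results

Hypoellipticity follows from a subelliptic estimate [KN], or from a superlogarithmic estimate [K02]. Kohn [K00] showed that it can hold without either. The general criteria of this second kind are the following.

* [BPZ] assumes that $\partial_b\eta$ and $\partial_b\bar\partial_b\eta^2$ are subelliptic multipliers for a system of cut-offs $\eta$.
* [BKPZ] assumes that both are superlogarithmic multipliers, in a potential-theoretic sense, and adds a condition on the structure coefficients. [BFP] carries this method over to $\Box$.
* Khanh [Kh] works on abstract CR manifolds. He assumes weights whose Levi forms dominate both the gradient and the Levi form of the cut-off, and which also give a compactness estimate.

For tubes in $\mathbb C^2$, Christ [Ch] characterized hypoellipticity of the Kohn Laplacian. See also [HNW] for the Bergman kernel.

### New results

**Theorem 1.** *Suppose there is $A\ge1$ with the following property. Every neighbourhood of $p$ in $M$ contains the support of a smooth $\eta$, with $0\le\eta\le1$ and $\eta=1$ near $p$, such that*
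$$\|(\log\Lambda)\,\iota_\eta\Psi u\|\le A\|u\|_Q+C_\eta\|u\|_{-1}\tag{1.1}$$
*for all smooth $(0,1)$-forms $u$ on $M$. Then:*

*(a) $N_j$, $\bar\partial N_j$, $\bar\partial^*N_j$ and $P_{j-1}$ are regular at $p$ for $1\le j\le n$.*

*(b) $G_j$ and $\Pi_j$ are regular at $p$ for $0\le j\le n-1$. In degrees $1\le j\le n-2$, if $u\in\operatorname{Dom}\Box_b$ and $\Box_bu\in H^s_p$, then $u\in H^s_p$.*

By interpolation, a subelliptic multiplier satisfies (1.1) with any $A>0$. So Theorem 1 contains the theorem of [BPZ] and shows that its second hypothesis is superfluous. Kohn's superlogarithmic estimate also implies (1.1), and so does the gradient part of Khanh's condition. In [BKPZ, BFP] the remainder is written $C\|u\|$. This makes no difference when a compactness estimate holds near $p$.

For $\Box$ we prove more.

**Theorem 2.** *Let $1\le q\le n$. Suppose there is $A$ with the following property. For every $\gamma>0$ and every neighbourhood $U$ of $p$ there is a neighbourhood $U'$ of $p$ such that, for all small $t>0$, one can find at most $t^{-\gamma}$ real Lipschitz functions $\eta_i$ on $\bar\Omega$ satisfying:*

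* *$\eta_i=0$ outside $U$;*
* *the sets $\{\eta_i=1\}$ cover $U'\cap\Omega\cap\{\delta<t\}$;*
* *$\log(1/t)\,\|\iota_{\eta_i}u\|\le A\|u\|_Q$ for all $u\in\mathcal D^q$.*

*Then $N_j$, $\bar\partial N_j$, $\bar\partial^*N_j$ and $P_{j-1}$ are regular at $p$ for $q\le j\le n$.*

Let $T_x$ be the affine complex tangent hyperplane at $x\in M$, and define the *cap*
$$S(x,\sigma)=\{z\in\bar\Omega:\operatorname{dist}(z,T_x)\le\sigma\}.$$
An *$\alpha\times\beta$ rectangle* is a set $\{a+\zeta\xi:|\operatorname{Re}\zeta|\le\alpha,\ |\operatorname{Im}\zeta|\le\beta\}$ with $a,\xi\in\mathbb C^n$ and $|\xi|=1$. Consider this condition at $p$:

**(R)** For every $\epsilon>0$, if $x\in M$ is close enough to $p$ and $\sigma$ is small enough, then $S(x,\sigma)$ contains no $\epsilon\times\epsilon/\log(1/\sigma)$ rectangle.

**Theorem 3.** *If $\Omega$ is convex and (R) holds at $p$, then conclusion (a) of Theorem 1 holds.*

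**Corollary 4.** *Suppose that no $T_x$ meets $\Omega$ and that $T_p\cap M=\{p\}$. Then (a) and (b) hold at $p$. In particular they hold at every boundary point of a smooth bounded convex domain whose boundary contains no segment, however flat it is. The Bergman kernel of such a domain is smooth on $\bar\Omega\times\bar\Omega$ off the boundary diagonal.*

Condition (R) is sharp. Let $B\subset\mathbb R^n$ be a smooth bounded convex domain. Let $r(\tau)$ be the largest diameter of the part of $\bar B$ lying within $1/\tau$ of a supporting hyperplane.

**Theorem 5.** *Suppose $\Omega$ is convex and coincides with $\mathbb R^n+iB$ in $\{|\operatorname{Re}z|<2\}$. Put $O=\bar\Omega\cap\{|\operatorname{Re}z|<1\}$. The following are equivalent.*

1. *$r(\tau)\log\tau\to0$ as $\tau\to\infty$.*
2. *(R) holds at each point of $O\cap M$.*
3. *$N_1$ preserves $L^2\cap C^\infty(O)$.*
4. *$P_0$ preserves $L^2\cap C^\infty(O)$.*

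Finally, Theorems 2 and 3 reach domains that the earlier multiplier criteria cannot.

**Theorem 6.** *There are a smooth bounded convex $\Omega\subset\mathbb C^2$ and $p\in M$ such that (R) holds at all points near $p$, but no smooth real $\eta$ with sufficiently small support and $\eta(p)=1$ satisfies even $\|(\log\Lambda)\iota_\eta\Psi u\|\le C_\eta\|u\|_Q$.*

We do not treat abstract CR manifolds, and we do not know whether (R) is necessary on every convex domain.

The main new tool is Lemma 3.1. It is an exponential weight estimate in the spirit of Combes–Thomas [CT] and Berndtsson–Charpentier [BC], but it involves no second derivative of the weight. The use of logarithmic weights and of small neighbourhoods follows [K02] and [BPZ]. The use of zeros of a Laplace transform in Section 8 follows [Ch].

## 2. Standard facts

We often treat $\Omega$ and $M$ together, dropping the subscript $b$ and putting $\Psi=I$ on $\Omega$. Let $\rho$ be a defining function equal to $-\delta$ near $M$. We normalize $|d\bar z_m|=1$, so that $\Box=-\frac14\Delta$. Write $\mathcal L_\phi(\xi)=\sum\phi_{z_j\bar z_k}\xi_j\bar\xi_k$, and write $\bar\nabla$ for derivatives along $(0,1)$ vector fields.

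**(F1)** Smooth forms are dense in $\mathcal D^j$. For $j\ge1$ we have $\|\bar\nabla\Psi u\|\le C\|u\|_Q$. On $M$, the integral of the Levi form evaluated on $\Lambda^{1/2}\Psi u$ is also at most $C\|u\|_Q^2$. See [St, Ch. 2] and [K02, §§2–3].

**(F2)** If $\phi\in C^2(\bar\Omega)$ is plurisubharmonic and $0\le\phi\le K$, then $\int_\Omega\mathcal L_\phi(u)\le CK\|u\|_Q^2$ for $u\in\mathcal D^1$ [St, Ch. 2].

**(F3)** $\bar\partial$ and $\bar\partial_b$ have closed range [St, K86]. The operator $\Box_b$ is elliptic off $\mathcal C^\pm$. Hence $\|Zu\|_1\le C_Z\|u\|_Q$ if $Z$ has order $0$ and microsupport disjoint from $\mathcal C^\pm$.

**(F4)** The harmonic extension operator $\mathcal P$ satisfies $\|\mathcal Pf\|_{s+1/2}\approx\|f\|_s$ for $s=\pm\frac12$. Also $\|v-\mathcal P(v|_M)\|_1\le C\|\Delta v\|_{-1}$.

For $u\in\mathcal D^j$ on $\Omega$ we have $\|\Delta u\|_{-1}\le C\|u\|_Q$, and $\iota_\rho u$ vanishes on $M$. So (F4) and Hardy's inequality give $\|\delta^{-1}\iota_\rho u\|\le C\|u\|_Q$. Let $\mu_t$ equal $1$ for $\delta\le t$, equal $0$ for $\delta\ge\sqrt t$, and be affine in $\log\delta$ in between. For small $t$,
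$$\log(1/t)\,\|\iota_{\mu_t}u\|\le C\|u\|_Q.\tag{2.1}$$

Let $c_m=[z_m,\bar\partial^*]$, the adjoint of $\bar\partial\bar z_m\wedge$. It anticommutes with $\bar\partial^*$ and with $\iota_\eta$. In degree $j\ge1$ we have, using (F1),
$$\sum_mc_m^*c_m=j,\qquad\|c_m\Psi u\|_Q\le C\|u\|_Q.\tag{2.2}$$

It follows that **the multiplier estimates in Theorems 1 and 2 pass to all higher degrees**, with $A$ replaced by $CA$. To see this, apply the estimate in degree $j-1$ to the forms $c_m\Psi u$. On $\Omega$, use $\sum\|\iota_\eta c_mu\|^2=(j-1)\|\iota_\eta u\|^2$. On $M$, use
$$\sum_m c_m^*\iota_\eta\Psi c_m\Psi u=-(j-1)\iota_\eta\Psi u+y .$$
Here $\|y\|_1\le C_\eta\|u\|_Q$ by (F3), and $\|y\|_{-1}\le C_\eta\|u\|_{-1}$. So $\|(\log\Lambda)y\|\le\|u\|_Q+C_\eta\|u\|_{-1}$ by interpolation.

## 3. A conjugation lemma

Let $d$ be a closed, densely defined operator on a Hilbert space $\mathsf H$, with $\operatorname{ran}d\subset\ker d$. Then $D=d+d^*$ is self-adjoint. Put $T=(D+i)^{-1}$ and $\|u\|_Q^2=\|Du\|^2+\|u\|^2$.

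**Lemma 3.1.** *Let $\Sigma$ be bounded and self-adjoint, and put $W_z=e^{z\Sigma}$. Suppose that for $-1\le z\le1$ the operator $W_z$ preserves $\operatorname{Dom}d$, and that $dW_z-W_zd=e_zW_z$ with $e_z$ bounded. Suppose that for some $\kappa\le1/16$,*
$$\|e_z^*u\|\le\kappa\|u\|_Q\qquad(u\in\operatorname{Dom}D).\tag{3.1}$$
*Then $\|W_1TW_{-1}-T\|\le24\kappa$.*

*Proof.* Let $\Gamma$ be the orthogonal projection of $\mathsf H\oplus\mathsf H$ onto the graph of $d$:
$$\Gamma=\begin{pmatrix}(1+d^*d)^{-1}&d^*(1+dd^*)^{-1}\\ d(1+d^*d)^{-1}&1-(1+dd^*)^{-1}\end{pmatrix}.$$
Checking on $\ker d$ and on its orthogonal complement gives $(1+D^2)^{-1}=\Gamma_{11}-\Gamma_{22}$ and $D(1+D^2)^{-1}=\Gamma_{12}+\Gamma_{21}$. Hence
$$T=\Gamma_{12}+\Gamma_{21}-i(\Gamma_{11}-\Gamma_{22}).$$
It therefore suffices to show that the idempotent $\Gamma_z=W_z\Gamma W_{-z}$ satisfies $\|\Gamma_z-\Gamma\|\le6\kappa$.

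Let $(v,w)=(W_zu,W_zdu)$ lie in the range of $\Gamma_z$. Then $dv=w+e_zv$ and $dw=e_zw$. So $h=dv-w$ satisfies
$$h=e_zv,\qquad dh=-e_zw.$$
The orthogonal complement of the graph consists of the pairs $(d^*y,-y)$ with $y\in\operatorname{Dom}d^*$. Given such a $y$, put $x=(1+d^*d)^{-1}y$. Then $x$ and $dx$ lie in $\operatorname{Dom}D$, and $d^*x=d^*y$. Hence
$$\|x\|_Q^2+\|dx\|_Q^2=\|x\|^2+2\|dx\|^2+\|d^*dx\|^2+\|d^*y\|^2=\|y\|^2+\|d^*y\|^2.$$
The inner product of $(v,w)$ with $(d^*y,-y)$ equals
$$(h,y)=(h,x)+(dh,dx)=(v,e_z^*x)-(w,e_z^*dx).$$
By (3.1), $\|(1-\Gamma)\Gamma_z\|\le\kappa\|\Gamma_z\|$. Since $\Gamma_z^*=\Gamma_{-z}$, also $\|\Gamma_z(1-\Gamma)\|\le\kappa\|\Gamma_z\|$.

Because $\Gamma$ and $\Gamma_z$ are idempotent,
$$(\Gamma_z-\Gamma)+(\Gamma_z-\Gamma)^2=(1-\Gamma)\Gamma_z+\Gamma_z(1-\Gamma).$$
So $\theta(z)=\|\Gamma_z-\Gamma\|$ satisfies $\theta\le\theta^2+2\kappa(1+\theta)$. This excludes $\theta=1/2$. Since $\theta$ is continuous and $\theta(0)=0$, we have $\theta<1/2$ throughout. Then $\theta\le\theta/2+3\kappa$. ∎

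**Corollary 3.2.** *Let $\mathcal B$ be bounded, and suppose $\mathcal A=D+\mathcal B$ has a bounded inverse. There are $\kappa_0>0$ and $C_{\mathcal A}$, independent of $\Sigma$, with the following property. If the hypotheses of Lemma 3.1 hold with $\kappa\le\kappa_0$, and $\|W_1\mathcal BW_{-1}-\mathcal B\|\le\kappa_0$, then $\|W_1\mathcal A^{-1}W_{-1}\|\le C_{\mathcal A}$.*

*Proof.* The operator $1+(\mathcal B-i)T=\mathcal AT$ is bounded and invertible, and conjugation by $W_1$ changes it by $O(\kappa_0)$. Now use $\mathcal A^{-1}=T(\mathcal AT)^{-1}$. ∎

## 4. Reduction to a small off-diagonal gain

Fix $q\ge1$. On $\Omega$ or on $M$, take $\mathsf H=\bigoplus_{j\ge q-1}L^2_{(0,j)}$ and $d=\bar\partial$. Then $d^*=0$ in degree $q-1$, and $d^*=\bar\partial^*$ in higher degrees. Write $\mathsf H=\mathsf H'\oplus\mathsf H''$, where $\mathsf H'$ consists of the degrees $q,q+2,\dots$ and $\mathsf H''$ of the others.

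On $\Omega$, "at $p^+$" means "near $p$", and a *cut-off* is a smooth function equal to $1$ near $p$. On $M$, "at $p^+$" means "microlocally near the ray of $\mathcal C^+$ over $p$". There a *cut-off* is a degree-preserving operator of order $0$, with scalar principal symbol, equal to $I$ at $p^+$.

**Lemma 4.1.** *For each integer $k\ge2$ there are $\lambda>0$ and a smooth real $\zeta$ vanishing near $p$ with the following property. Put $V=\lambda\big(\zeta^2+(1-\Psi)^*(1-\Psi)\big)$, and define on $\operatorname{Dom}D$*
$$\mathcal A(u+w)=(Dw+Vu)+(Du-w),\qquad u\in\mathsf H',\ w\in\mathsf H''.$$
*Then $\mathcal A$ is invertible, and $\mathcal A^{-1}$ is bounded on $H^s$ for $0\le s\le k$.*

Note that $V$ vanishes at $p^+$.

*Proof. Step 1: coercivity.* Take $p=0$. Let $u$ be smooth, of degree $\ge1$ and in $\operatorname{Dom}D$, and put $v=\Psi u$. We have
$$\|c_mv\|^2=(z_m\bar\partial^*v,c_mv)-(z_mv,\bar\partial c_mv).$$
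By (2.2), $\|v\|^2\le C\||z|v\|\,\|u\|_Q$. Let $\zeta$ vanish near $0$ and equal $1$ for $|z|\ge r$. Then $\||z|v\|\le r\|v\|+C\|\zeta v\|$, and so
$$\|u\|^2\le Cr^2\|u\|_Q^2+C_r\big(\|\zeta u\|^2+\|(1-\Psi)u\|^2\big).$$
Given $K\ge1$, we can thus choose $r$, and then $\lambda$, so that
$$\|Du\|^2+(Vu,u)\ge K\|u\|^2\quad\text{on }\mathsf H'\cap\operatorname{Dom}D.\tag{4.1}$$
For $g\in\mathsf H'$ and $h\in\mathsf H''$, the equation $\mathcal A(u+w)=g+h$ is equivalent to $w=Du-h$ together with
$$(Du-h,D\phi)+(Vu,\phi)=(g,\phi)\qquad(\phi\in\mathsf H'\cap\operatorname{Dom}D).\tag{4.2}$$
So $\mathcal A^{-1}$ exists and is bounded on $L^2$.

*Step 2: the $H^k$ bound.* We use elliptic regularization [KN]. Let $g,h$ be smooth. In (4.2) replace $D$ by $\mathsf D=(D,\sqrt\varepsilon\nabla)$ and $h$ by $(h,0)$, and restrict to $H^1$ forms. This problem is coercive. Its solution $u=u_\varepsilon$ is smooth, is bounded in $L^2$ by the data, and converges weakly to the solution of (4.2) as $\varepsilon\to0$. Put $\mathsf w=\mathsf Du-(h,0)$. Below, all constants are independent of $\varepsilon$, and $C$ is independent of $V$.

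Choose finitely many real vector fields $X_i$ that generate the fields tangent to $M$. On $\Omega$, replace $X_i$ near $M$ by $\pi X_i\pi+(1-\pi)X_i(1-\pi)$, where $\pi$ takes the normal part of a form. Then $X_i$ and $X_i^*$ preserve the boundary condition. Let $Y$ range over products of at most $k$ of the $X_i$. Put
$$|v|_k^2=\sum_Y\|Yv\|^2,\qquad E^2=\sum_Y\|\mathsf DYu\|^2,\qquad F=\|u\|_k+\|g\|_k+\|h\|_k.$$
Testing with $\phi=Y^*Yu$ gives
$$(Y\mathsf w,\mathsf DYu)+(\mathsf w,[\mathsf D,Y^*]Yu)+(YVu,Yu)=(Yg,Yu).$$
Here $\|Y\mathsf w-\mathsf DYu\|\le CF$. In particular $|\mathsf w|_k\le C(E+F)$.

The symbol of $D$ is injective on $\mathsf H'$, so a normal derivative is a combination of $D$ and tangential operators. Hence $[\mathsf D,Y^*]=Z_1+Z_2D$, with $Z_1,Z_2$ tangential of orders at most $k$ and $k-1$. Moving $Z_1,Z_2$ onto $\mathsf w$ bounds the second term by
$$C|\mathsf w|_k\|Yu\|+C\|\mathsf w\|_{k-1}\|DYu\|\le C(E+F)F.$$
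Also $\|[Y,V]u\|\le C_V\|u\|_{k-1}$. Summing over $Y$ and using (4.1), we get
$$K|u|_k^2\le E^2+\sum_Y(VYu,Yu)\le CF^2+C_V\|u\|_{k-1}^2.\tag{4.3}$$

On $M$ we have $|v|_k\approx\|v\|_k$. On $\Omega$ the boundary is noncharacteristic for $\Delta$, so $\|v\|_k\le C(|v|_k+\|\Delta v\|_{k-2})$ [Hö, App. B]. There we also have $(\frac14+\varepsilon)\Delta u=Vu-g-Dh$.

Take $K$ large and interpolate $\|u\|_{k-1}$ between $\|u\|_k$ and $\|u\|$. Then (4.3) gives $\|u\|_k+E\le C_V(\|g\|_k+\|h\|_k)$. This bounds $|Du|_k$ and, on $\Omega$, also $\|\Delta Du\|_{k-2}$. Hence it bounds $\|Du\|_k$. Let $\varepsilon\to0$ and interpolate between $L^2$ and $H^k$. ∎

**Proposition 4.2.** *Suppose that for each $\mathcal A$ as in Lemma 4.1 there is $b>0$ such that:*

**(OD)** *For every smooth function $\psi$ vanishing near $p$, there is a cut-off $X'$ for which $X'\mathcal A^{-1}\psi:L^2\to H^b$ is bounded.*

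*Let $u\in\mathsf H'$ and $w\in\mathsf H''$ lie in $\operatorname{Dom}D$. If $Dw$ and $Du-w$ are $H^s$ at $p^+$, then so are $u$ and $w$.*

*Proof.* Fix $k>s$ and the corresponding $\mathcal A$. Put $v=u+w$, so that $\mathcal Av=g+h$ is $H^s$ at $p^+$. Suppose $v$ is $H^r$ at $p^+$, where $0\le r<s$. Choose a cut-off $X$ (micro)supported where both statements hold and, on $M$, away from $\mathcal C^-$. Then
$$Xv=\mathcal A^{-1}\big(X\mathcal Av+(1-\psi)[\mathcal A,X]v\big)+\mathcal A^{-1}\psi[\mathcal A,X]v.\tag{4.4}$$
The commutator has order $0$ and vanishes at $p^+$, and $[\mathcal A,X]v\in H^r$.

Take $\psi=0$ near $p$, with $1-\psi$ supported very close to $p$. On $\Omega$ we then have $(1-\psi)[\mathcal A,X]=0$. On $M$ this operator is microsupported off $\mathcal C^\pm$. On its microsupport $v$ is $H^s$ by ellipticity, because $(\Box_b+V)u=g+Dh$ and $w=Du-h$. In both cases the first term on the right of (4.4) is in $H^s$.

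Interpolating (OD) with the $H^k$ bound gives
$$X'\mathcal A^{-1}\psi:H^r\to H^{r+b(1-r/k)}.$$
So $v$ is $H^{r'}$ at $p^+$, where $r'=\min\{s,\ r+b(1-s/k)\}$. Starting from $r=0$, finitely many steps reach $s$. ∎

We use the proposition in two ways.

**(I)** Let $u\in\operatorname{Dom}\Box$ have degree $q$, and take $w=Du$. If $\Box u$ is $H^s$ at $p^+$, then so are $u$, $\bar\partial u$ and $\bar\partial^*u$.

**(II)** Let $h$ have degree $q-1$, and let $Ph$ be its projection onto $\ker\bar\partial$. By (F3), $h-Ph=\bar\partial^*u$ for some $u$ with $\bar\partial u=0$. Take $w=-Ph$. If $h$ is $H^s$ at $p^+$, then so are $Ph$ and $u$.

## 5. Proof of Theorem 2

The hypothesis passes to higher degrees. So by (I) and (II) it suffices to prove (OD) on $\Omega$.

Given $\psi$, choose $U$ on which $\psi$ and $V$ vanish. Put $\Sigma=a\log(1/t)\,\eta_i$. Then $e_z=z\,\bar\partial\Sigma\,\wedge$, and $e_z^*$ vanishes in degree $q-1$. So (3.1) holds with $\kappa=CAa$. Also $W_z$ commutes with $\mathcal A-D$. Fix $a\in(0,1)$ with $CAa\le\kappa_0$. This choice does not depend on $U$.

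Since $W_1=1$ outside $U$ and $W_1=t^{-a}$ on $\{\eta_i=1\}$, Corollary 3.2 shows that $v=\mathcal A^{-1}\psi f$ satisfies
$$\|v\|_{L^2(\{\eta_i=1\})}\lesssim t^a\|f\|.$$
Take $\gamma=a$, square, and sum over $i$. With $U'\subset U$ we get
$$\|v\|_{L^2(U'\cap\{\delta<t\})}\lesssim t^{a/2}\|f\|.$$

Write $v=u+w$. In $U\cap\Omega$ we have $w=Du$ and $Dw=0$, so the coefficients of $v$ are harmonic there. Let $X'$ be a cut-off with compact support in $U'$. Interior estimates on dyadic shells give $\|X'v\|_{H^1(\{\delta>t\})}\lesssim t^{a/2-1}\|f\|$.

Cutting smoothly at $\delta\approx t$ now splits $X'v$ into a term of $L^2$ norm $\lesssim t^{a/2}\|f\|$ and a term of $H^1$ norm $\lesssim t^{a/2-1}\|f\|$. Thus $X'v$ is bounded in the real interpolation space $(L^2,H^1)_{a/2,\infty}\subset H^{a/4}$. This is (OD) with $b=a/4$. ∎

## 6. Proof of Theorem 1

For large $\tau$ put $L=\log\tau$ and $m=\theta(L^{-1}\log\Lambda)$. Here $\theta$ is smooth, $0\le\theta\le1$, $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$.

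By the functional calculus [Ta, Ch. XII], the families $m$ and $\tau^{1/2}m$ are bounded in order $0$ and order $1$ respectively, and are scalar modulo lower order. So commutators of $m$ with bounded families of order $0$ have norm $O(\tau^{-1/2})$.

Since $[d,\log\Lambda]$ is bounded, $\|[d,\Lambda^{iy}]\|\le C|y|$. Fourier inversion of $\theta'$ then gives
$$\|[d,m]\|\le C/L.\tag{6.1}$$
We also have $\|mu\|_{-1}\le C\tau^{-1/2}\|u\|$. Apply (1.1) to $mu$. For $\tau\ge\tau(\eta)$, for $u$ of degree $\ge1$, and for any $y$, we obtain
$$\|(\log\Lambda)\iota_\eta\Psi mu\|\le CA\|u\|_Q,\qquad L\|my\|\le2\|(\log\Lambda)y\|.\tag{6.2}$$
In this section $C$ is independent of $\eta$, while $O(\cdot)$ may depend on $\eta$.

### Part (b)

We first prove (OD) on $M$. Given $\psi$, choose $\eta$ with support disjoint from that of $\psi$. Put
$$E=\Psi^*\eta\Psi,\qquad\Sigma=aL\,mEm,\qquad 0<a\|\Psi\|^2\le\tfrac1{10}.$$
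Then $W_z$ preserves $\operatorname{Dom}d$, and $\|W_z\|\le\tau^{1/10}$. Also $\|[\Sigma,[d,\Sigma]]\|=O(L^2\tau^{-1/2})$ and $\|[\Sigma,V]\|=O(L\tau^{-1/2})$. Hence, in operator norm as $\tau\to\infty$,
$$e_z=\int_0^zW_y[d,\Sigma]W_{-y}\,dy=z[d,\Sigma]+o(1),\qquad W_1VW_{-1}=V+o(1).$$

By (6.1), $[d,\Sigma]$ differs from $aL\,m[d,E]m$ by at most $Ca$ in norm. In degrees $\ge q$ we have $[d,E]^*=\Psi^*\iota_\eta\Psi+Z$, where $Z$ has order $0$ and is microsupported off $\mathcal C^\pm$. By (F3), $L\|mZmu\|=O(L\tau^{-1/2})\|u\|_Q$. By (6.2) and the boundedness of $[\log\Lambda,\Psi^*]$,
$$L\|m\Psi^*\iota_\eta\Psi mu\|\le CA\|u\|_Q.$$
So (3.1) holds with $\kappa=CAa+o(1)$. Fix $a$, independently of $\eta$, with $CAa\le\kappa_0/2$. By Corollary 3.2, $W_1\mathcal A^{-1}W_{-1}$ is uniformly bounded for large $\tau$.

Choose a cut-off $X'$ such that $X'(E-I)$ is smoothing, and put $J=\mathbf 1_{\{\Lambda>\tau\}}X'$. The operator $E\psi$ is also smoothing. Commuting the factors $m$ to the left gives
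$$J\Sigma=aLJ+O(L\tau^{-1/2}),\qquad\Sigma\psi=O(L\tau^{-1/2}).$$
By Duhamel's formula, $JW_{-1}=\tau^{-a}J+O(\tau^{-1/4})$ and $W_1\psi=O(1)$. Therefore
$$J\mathcal A^{-1}\psi=(JW_{-1})(W_1\mathcal A^{-1}W_{-1})(W_1\psi)=O(\tau^{-a}).$$
Summing over dyadic $\tau$ gives (OD) with $b=a/2$.

Now let $f$ be $H^s$ at $p^+$. If $f$ has degree $j\ge1$, apply (I) to $\Pi_jf$ and then to $G_jf$. Both are $H^s$ at $p^+$. If $j=0$, (II) gives the same for $\Pi_0f$ and $\bar\partial_bG_0f$. Then (I) gives it for $G_0f=\bar\partial_b^*G_1\bar\partial_bG_0f$.

To treat $\mathcal C^-$, define a pointwise antiunitary map $\star$ from degree $j$ to degree $n-1-j$ by
$$dz_1\wedge\dots\wedge dz_n\wedge u\wedge\star v=c\,\langle u,v\rangle\,dS\quad\text{on }M,$$
where $c$ is a normalizing constant. Stokes' theorem gives $\star\bar\partial_b^*=\pm\bar\partial_b\star$. Hence $\star$ commutes with $\Box_b$, $G$ and $\Pi$. Being conjugate linear, it exchanges $\mathcal C^+$ and $\mathcal C^-$.

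Off $\mathcal C^\pm$ we use ellipticity. This proves the regularity of $G_j$ and $\Pi_j$. The last assertion of (b) follows in the same way from (I), applied to $u$ and to $\star u$.

### Part (a)

We verify the hypothesis of Theorem 2 for $q=1$, using harmonic extension as in [K02]. Let $u\in\mathcal D^1$ be smooth on $\bar\Omega$. Then $f=u|_M$ is a tangential form. Put $g=\Lambda^{-1/2}f$. We claim that
$$\|g\|_Q+\|(1-\Psi)g\|_1\le C\|u\|_Q.\tag{6.3}$$

By (F4), $\tilde u=\mathcal Pf$ satisfies $\|\tilde u\|_Q\le C\|u\|_Q$. The coefficients of $\tilde u$, $\partial\tilde u/\partial\bar z_k$ and $\bar\partial^*\tilde u$ are harmonic. By (F1) and (F4), their traces are bounded by $C\|u\|_Q$ in $H^{-1/2}$. This controls $f$ and $\bar\partial_bf$ in $H^{-1/2}$.

Let $\nu\in\mathbb C^n$ be the outer unit normal, and put $L_\nu=\sum\nu_k\partial_{z_k}$. The first-order operator $\phi\mapsto(\bar L_\nu\mathcal P\phi)|_M$ is elliptic off $\mathcal C^+$. This controls $\|(1-\Psi)f\|_{1/2}$.

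Finally, let $\mathcal N\phi=(L_\nu\mathcal P\phi)|_M$. Up to terms of order $0$, $\bar\partial_b^*f$ differs from the trace of $\bar\partial^*\tilde u$ by $\sum\bar\nu_k\mathcal Nf_k$. Since $\sum\bar\nu_kf_k=0$, this sum equals $\sum[\bar\nu_k,\mathcal N]f_k$, which also has order $0$. This proves (6.3).

Put $y_1=m\iota_\eta\Psi mg$ and $y_2=\Lambda^{-1/2}\iota_\eta f-y_1$. Explicitly,
$$y_2=[\Lambda^{-1/2},\iota_\eta]f+\iota_\eta(1-\Psi)g+\iota_\eta\Psi(1-m)g+(1-m)\iota_\eta\Psi mg.$$
By (6.2) and (6.3), $\|y_1\|\le CAL^{-1}\|u\|_Q$ and $\|y_2\|_1\le C_\eta\tau\|u\|_Q$.

Given $U$, choose $\eta$ and extend it smoothly to $\bar\Omega$, with support in $U$ and equal to $1$ near $p$. The trace of $\iota_\eta u$ is $\iota_\eta f$. So (F4) gives
$$\iota_\eta u=\mathcal P\Lambda^{1/2}y_1+v,\qquad\|v\|_1\le C_\eta\tau\|u\|_Q.$$
Use $\|v\|_{L^2(\{\delta<\sqrt t\})}\le Ct^{1/4}\|v\|_1$, and take $\tau=t^{-1/8}$. Then
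$$\|\iota_\eta u\|_{L^2(\{\delta<\sqrt t\})}\le\Big(\frac{CA}{\log(1/t)}+C_\eta t^{1/8}\Big)\|u\|_Q.$$
By (2.1), the single function $\eta\mu_t$ satisfies the hypothesis of Theorem 2 for small $t$. ∎

## 7. Convex domains

### Proof of Theorem 3

Fix $\gamma>0$ and a neighbourhood $U\supset B(p,3R)$. Put
$$\gamma'=\frac{\min(\gamma,1)}{8n},\qquad\epsilon=R\min\Big\{\gamma',\frac1{16\sqrt{2n}}\Big\},\qquad\sigma=t^{\gamma'},\qquad l=\log(1/\sigma).$$
Let $x\in M\cap B(p,R)$ be so close to $p$, and $t$ so small, that (R) applies with this $\epsilon$. Write $S=S(x,\sigma)$ and $f(z)=\langle x-z,\nu(x)\rangle$. The function $f$ is holomorphic, $\operatorname{Re}f\ge0$ on $\bar\Omega$, and $|f|=\operatorname{dist}(\cdot,T_x)$.

Fix a smooth convex nondecreasing $\Theta$ that vanishes on $(-\infty,-100]$ and has $\Theta',\Theta''\ge1$ on $[-70,\infty)$.

*Step 1: coordinates on a cap.* Let $K=S-S$, a symmetric convex body. Suppose $\xi\in K$ and $i\xi/l\in K$. Averaging the two corresponding segments in $S$ gives a $|\xi|/4\times|\xi|/(4l)$ rectangle in $S$. By (R), therefore, $K\cap ilK\subset B(0,4\epsilon)$.

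By the Hahn–Banach theorem, each of the $2n$ real coordinate functions is a sum $\alpha_k+\beta_k$ of real linear functionals, with $|\alpha_k|\le4\epsilon$ on $K$ and $|\beta_k|\le4\epsilon$ on $ilK$. So $\beta=(\beta_1,\dots,\beta_{2n})$ satisfies
$$|\beta(z-x)-(z-x)|\le R/4\qquad(z\in S).\tag{7.1}$$

The affine function $y(z)=\frac l{4\epsilon}\beta_k(i(z-x))$ satisfies $|y|\le1$ on $S$. By convexity, $|y|\le4$ on $S(x,4\sigma)$. On that larger cap put
$$\phi=\Theta\big(y^2-100\log|1+f/\sigma|\big).$$
The argument of $\Theta$ is at most $16$. It exceeds $-70$ on $S$, and it is below $-100$ where $|f|=4\sigma$. So $\phi$ extends by zero to a smooth plurisubharmonic function on $\bar\Omega$, bounded by $\Theta(16)$. On $S$,
$$\mathcal L_\phi(u)\ge2|\iota_yu|^2=2\Big(\frac l{4\epsilon}\Big)^2|\iota_{\beta_k}u|^2.$$
By (F2),
$$\|\iota_{\beta_k}u\|_{L^2(S)}\le C\epsilon l^{-1}\|u\|_Q.\tag{7.2}$$

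*Step 2: localizing to a cap.* Near $M$, the function $\rho=-\delta$ has real Hessian $H\ge0$. Hence $|H\xi|^2+|Hi\xi|^2\le C\mathcal L_\rho(\xi)$. Put $\nu=\nabla\rho$ and $g(z)=(\nu(z),\langle z,\nu(z)\rangle)$. Its differential is
$$dg(\xi)=\big(H\xi,\ \langle\xi,\nu\rangle+\langle z,H\xi\rangle\big).$$
So each real component $g_k$ satisfies $|\iota_{g_k}u|^2\le C(\mathcal L_\rho(u)+|\iota_\rho u|^2)$. Applying (F2) to $\Theta(\rho/\sqrt t)$ gives
$$\|\iota_{g_k}u\|_{L^2(\{\delta<\sqrt t\})}\le Ct^{1/4}\|u\|_Q.\tag{7.3}$$
Moreover $f(z)=\langle x,\nu(x)\rangle-\langle z,\nu(z)\rangle+\langle z,\nu(z)-\nu(x)\rangle$. Hence $|f(z)|\le C_0|g(z)-g(x)|$.

*Step 3: the cut-offs.* Let $\omega$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
$$\eta_x(z)=\mu_t(z)\;\omega\big(C_0|g(z)-g(x)|/\sigma\big)\;\omega\big(|\beta(z-x)|/R\big).$$
The support of $\eta_x$ lies in $S$, and by (7.1) it lies in $U$. Again by (7.1), $\eta_x=1$ on $B(x,c\sigma)\cap\{\delta<t\}$ for a fixed $c>0$. By (2.1), (7.2) and (7.3),
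$$\log(1/t)\|\iota_{\eta_x}u\|\le C\Big(1+\frac{t^{1/4}\log(1/t)}\sigma+\frac\epsilon{R\gamma'}\Big)\|u\|_Q\le3C\|u\|_Q$$
for small $t$, where $C$ depends only on $\Omega$.

If $U'$ is a small ball about $p$, then $O(\sigma^{-2n})\le t^{-\gamma}$ of the balls $B(x,c\sigma)$ cover $U'\cap\Omega\cap\{\delta<t\}$. So Theorem 2 applies. ∎

### Proof of Corollary 4

Assume $0\in\Omega$, and put $g(z)=\nu(z)/\langle\nu(z),z\rangle$ on $M$. Then $T_z=\{\zeta:\langle\zeta,g(z)\rangle=1\}$, so $g(z)=g(p)$ only for $z=p$. Thus the functions $\eta=\chi\circ g$, with $\chi$ a bump function at $g(p)$, have arbitrarily small supports.

Since $T_z$ misses $\Omega$, the real Hessian $H$ of $\rho$ is nonnegative on the complex tangent space. Let $\xi$ be complex tangent. The map $g$ is unchanged when $\nu$ is multiplied by a complex scalar, and $\langle\nu,\xi\rangle=0$. So $dg(\xi)$ depends only on the complex tangential part of $H\xi$. Hence
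$$|dg(\xi)|^2\le CH(\xi,\xi)\le C\mathcal L_\rho(\xi).$$
By (F1), $\|\iota_\eta\Psi u\|_{1/2}\le C_\eta\|u\|_Q$, and Theorem 1 applies.

Suppose this holds at every boundary point, and let $\chi_1,\chi_2\in C^\infty(\bar\Omega)$ have disjoint supports. Then $\chi_1P_0\chi_2$ and its adjoint map $L^2$ into every $H^k$. So its kernel is smooth on $\bar\Omega\times\bar\Omega$. ∎

## 8. Tubes: proof of Theorem 5

Write $z=x+iy$. Taking imaginary parts maps a cap of $\Omega$ of height $\sigma$, based in the tubular part of $M$, into a cap of $\bar B$ of height $\sigma$. It maps a complex disc of radius $\varrho$ onto a set of diameter at least $\varrho$. So (1) implies (2). By Theorem 3 and interior regularity, (2) implies (3) and (4). It remains to show that each of (3) and (4) implies (1).

*Step 1: an a priori estimate.* We claim that if $g\in L^2(\Omega)$ vanishes for $|x|<3/2$, then
$$\|P_0g\|_{H^k(\{|x|<1/2\})}\le C_k\|g\|\quad\text{for all }k.\tag{8.1}$$
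Under (4) this follows from the closed graph theorem.

Under (3), write $g-P_0g=\bar\partial^*u$ with $\bar\partial u=0$ and $\|u\|_Q\le C\|g\|$. Let $\chi(x)$ be supported in $|x|<3/2$ and equal to $1$ for $|x|\le1$. Put
$$g'=P_0g+\bar\partial^*(\chi u)=(1-\chi)P_0g-\iota_\chi u.$$
Then $g'=0$ on $O$, and $\|\bar\partial g'\|\le C\|g\|$ by (F1). Since $P_0g=g'-\bar\partial^*N_1\bar\partial g'$, the closed graph theorem for $N_1$ gives (8.1).

*Step 2: zeros of the Laplace transform.* Suppose $\zeta\in\mathbb C^n$ and $\int_Be^{-2\zeta\cdot y}dy=0$. Put $\xi=\operatorname{Re}\zeta$ and $J^2=\int_Be^{-2\xi\cdot y}dy$.

The Poincaré inequality on $B$ with weight $e^{-2\xi\cdot y}$ holds uniformly in $\xi$. This follows from the Brascamp–Lieb inequality [BL] for the comparable weight $e^{-2\xi\cdot y-|y|^2}$. By duality there is a vector field $Y(y)$ with $\int_B|Y|^2e^{2\xi\cdot y}dy\le CJ^2$ and
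$$\int_B\phi\,e^{-2\zeta\cdot y}dy=\int_BY\cdot\nabla\phi\,dy\qquad(\phi\in C^1(\bar B)).$$

Let $f=e^{i\zeta\cdot z}$. Now let $\chi(x)$ be supported in $|x|<2$ and equal to $1$ for $|x|\le3/2$. If $h$ is holomorphic near $\bar\Omega$, then $\Phi=e^{i\zeta\cdot\bar z}\bar h$ is antiholomorphic, so $\nabla_y\Phi=-i\nabla_x\Phi$. Therefore
$$(\chi f,h)=\int\chi\Phi e^{-2\zeta\cdot y}=\int\chi\,Y\cdot\nabla_y\Phi=i\int(Y\cdot\nabla\chi)\Phi.$$
Such $h$ are dense in the Bergman space, by convexity. So $f=P_0g$, where
$$g=(1-\chi)f+ie^{i\zeta\cdot\bar z}\,Y\cdot\nabla\chi.$$
Convexity also gives $\Omega\subset\mathbb R^n+iB$, so $\|g\|\le Ce^{C|\operatorname{Im}\zeta|}J$. Applying (8.1) and keeping only the $x$-derivatives of $f$, we get
$$|\zeta|^k\le C_ke^{C|\operatorname{Im}\zeta|}\quad\text{for all }k,\tag{8.2}$$
with $C$ independent of $k$.

*Step 3: producing zeros.* Suppose (1) fails. Then there are $\tau_j\to\infty$ such that $r_j=r(\tau_j)$ satisfies
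$$r_j\log\tau_j\ge c>0,\qquad r(\sqrt{\tau_j})\le4r_j.$$
Indeed, if $\limsup r(\tau)\log\tau$ is finite, take a sequence realizing it. Otherwise take $\tau_j$ at which $r(\tau)\log\tau$ is at least half its supremum over $[2,\tau_j]$.

Choose a cap $K_j$ of $\bar B$ of height $1/\tau_j$ and diameter $r_j$. Let $y_j\in\partial B$ be its base point, $\omega_j$ the outer normal there, and $v_j$ the unit direction of a diameter. Put
$$h_j(y)=\omega_j\cdot(y_j-y),\qquad X_j(y)=v_j\cdot(y-y_j)/r_j.$$
Give $B$ the probability measure proportional to $e^{-\tau_jh_j}dy$.

By convexity, $|\{\tau_jh_j\le\lambda\}|\le\lambda^n|K_j|$ for $\lambda\ge1$. So the event $\tau_jh_j>\lambda$ has probability at most $Ce^{-\lambda/2}$. It also follows that the measure dominates a fixed multiple of the uniform probability on $K_j$.

The function $X_j$ has oscillation $1$ on $K_j$. Shrink $K_j$ by the factor $1/4$ towards each end of the diameter. On the two resulting sets the values of $X_j$ differ by at least $1/2$. So the variance of $X_j$ is bounded below.

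We have $|X_j|\le C\log\tau_j$ everywhere, and $|X_j|\le4$ outside an event of probability $Ce^{-\sqrt{\tau_j}/2}$. So along a subsequence, $\mathbb Ee^{wX_j}$ converges locally uniformly in $w\in\mathbb C$. The limit is the Laplace transform of a probability measure on $[-4,4]$ which is not a point mass.

An entire function of exponential type without zeros is an exponential. So the limit has a zero. By Hurwitz's theorem, $\mathbb Ee^{w_jX_j}=0$ for a bounded sequence $w_j$. Then
$$\zeta_j=-\tfrac12\big(\tau_j\omega_j+w_jv_j/r_j\big)$$
is a zero as in Step 2, with $|\zeta_j|\sim\tau_j/2$ and $|\operatorname{Im}\zeta_j|\le C\log\tau_j$. This contradicts (8.2). ∎

## 9. Proof of Theorem 6

*Construction.* Use coordinates $(z,w)$ with $z=x+iy$. Put $f(y)=\exp(-|y|^{-1/2})$ and $h_0=(1+x^2)f(y)$. For $|x|<1/2$ and small $y$, the eigenvalues of the Hessian of $h_0$ lie between $cf$ and $C|y|^{-3}f$. Its third derivatives are $O(|y|^{-9/2}f)$.

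For large $j$ let $a_j=x_j+iy_j$, where $y_j=2^{-j}$ and $(x_j)$ is dense in $[-\frac14,\frac14]$. Put $\lambda_j=y_j^{10}f(y_j)$. Choose real linear maps $A_j$ that normalize the Hessian, so that
$$h_0(a_j+A_j\zeta)=\text{affine}+\lambda_j\big(|\zeta|^2+R_j(\zeta)\big),\qquad R_j=O(|\zeta|^3).$$
Then $\|A_j\|\le Cy_j^5$ and $\|A_j^{-1}\|\le Cy_j^{-7}$. On $|\zeta|\le3$ we have $\|R_j\|_{C^2}\le Cy_j^{1/2}$.

Fix a smooth radial $\phi$ whose Hessian is positive definite off $0$, which equals $|\zeta|^2$ for $|\zeta|\ge1$, and which equals a constant plus $e^{-1/|\zeta|^2}$ near $0$. Fix a smooth $\chi$ with $\chi=0$ for $|\zeta|\le1$ and $\chi=1$ for $|\zeta|\ge2$. For each large $j$, replace $|\zeta|^2+R_j$ by $\phi+\chi R_j$.

The resulting function $h$ is convex. It differs from $h_0$ only in disjoint discs about the $a_j$, of radii $Cy_j^5$. It is smooth, because $f(y_j)$ decays faster than every power of $y_j$. Let $\Omega$ be a smooth bounded convex domain that equals $\{\operatorname{Re}w>h(z)\}$ near $p=0$.

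*Condition (R) holds near $p$.* Suppose that caps based near $p$ contain $\epsilon\times\epsilon/l$ rectangles for arbitrarily small $\sigma=e^{-l}$. Shrink each rectangle towards the base point by a fixed factor, and project it to the $z$-plane. The rectangle is almost parallel to the complex tangent line. So, after changing $\epsilon$, we get a planar $\epsilon\times\epsilon/l$ rectangle on which $h$ is within $C\sigma$ of an affine function. Integrating against a bump function gives
$$\int_{\mathcal R}\Delta h\le C_\epsilon\,l\,e^{-l},$$
where $\mathcal R$ is the concentric rectangle of half the size.

On the other hand, $\Delta h>0$ off the real axis and the points $a_j$. So $\Delta h\ge c_\epsilon f(y)$ outside a family of discs whose diameters sum to less than $\epsilon/10$. Remove these discs and the strip $|y|<l^{-3/2}$ from $\mathcal R$. For large $l$, at least half its area remains. Hence
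$$\int_{\mathcal R}\Delta h\ge c_\epsilon l^{-1}\exp(-l^{3/4}).$$
The two bounds are incompatible for large $l$.

*No smooth cut-off works.* Let $b_j=(a_j,h(a_j))$ be near $p$. After subtracting a complex affine function of $z$ from $w$, the boundary near $b_j$ is $\operatorname{Re}w=\tilde h(z)$, with $|\nabla\tilde h|\le C_je^{-c_j/|z-a_j|^2}$. Put $v=\operatorname{Im}w$, and consider the $(0,1)$-form $u$ with coefficient
$$\chi_1\big(K\sqrt{\log\tau}\,(z-a_j)\big)\,\chi_2(v)\,e^{\pm i\tau v}.$$
Here $\chi_1,\chi_2$ are bump functions localizing near $b_j$, and the sign corresponds to $\mathcal C^+$.

For $K$ large, $\tau|\nabla\tilde h|$ is bounded on the support of $u$. So $\|u\|_Q=O(\sqrt{\log\tau})\|u\|$. If $\partial_b\eta(b_j)\ne0$ and $\chi_2$ has small support, then $\|(\log\Lambda)\iota_\eta\Psi u\|\ge c\log\tau\,\|u\|$ for large $\tau$.

Thus the estimate in Theorem 6 forces $\partial_b\eta(b_j)=0$. The points $b_j$ accumulate at every point of a segment $\{(x,0):|x|\le c\}\subset M$. This segment is complex tangential, so $\eta$ is constant on it. Hence $\eta$ cannot have small support and satisfy $\eta(p)=1$. ∎
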